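\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{\bf\Large A note on the probabilistic Erd\H os--Rademacher problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keep each edge of a graph independently with probability $p$. Bai, Katona and Yang asked for the largest probability that the resulting graph is $K_{r+1}$-free, if the original graph has $n$ vertices and exceeds the Tur\'an number by $i$ edges. They solved the case $r=2$, $i=1$.

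For triangles, we show that the Tur\'an graph with an added star is the unique optimum for every $p$ and all $2\le i\le n/36$. For fixed $p$ and large $n$, we prove the same for every $r\ge2$ and all $1\le i<n/r$, which is the whole range where this graph exists. For fixed $p$ and an arbitrary number of edges, we determine the maximum up to a constant factor if $r=2$, and up to a factor $e^{o(n)}$ if $r\ge3$.
\medskip

\noindent\textbf{Keywords:} Erd\H os--Rademacher problem, probabilistic supersaturation, random subgraph.
\end{abstract}

\section{Introduction}
For integers $n\ge r\ge2$, we write $T_r(n)$ for the complete $r$-partite graph on $n$ vertices whose part sizes $n_1\ge\dots\ge n_r$ differ by at most one, and $t_r(n)$ for its number of edges. By the theorems of Mantel~\cite{Man} and Tur\'an~\cite{Tur}, no $K_{r+1}$-free graph on $n$ vertices has more edges. The \emph{Erd\H os--Rademacher problem}~\cite{Erd} is to find how few copies of $K_{r+1}$ are possible with $t_r(n)+i$ edges. Lov\'asz and Simonovits~\cite{LS76,LS83} solved it for small $i$; in particular, if $i<n/2$ then the least number of triangles is $i\lfloor n/2\rfloor$. The asymptotic answer at every density is due to Razborov~\cite{Raz}, Nikiforov~\cite{Nik} and Reiher~\cite{Rei}. For exact results, see Liu, Pikhurko and Staden~\cite{LPS} and the recent preprint of Hou, Hu and Wang~\cite{HHW}.

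A probabilistic measure of supersaturation was introduced for intersecting families by Katona, Katona and Katona~\cite{KKK} (see also~\cite{Rus,DS}), and for graphs by Bai, Katona and Yang~\cite{BKY}. Let $p\in(0,1)$ and $q:=1-p$. Let $G_p$ be obtained from a graph $G$ by keeping each edge independently with probability $p$, and let $\Phi(G)$ be the probability that $G_p$ is $K_{r+1}$-free. The problem is to determine
\begin{equation}\label{eq:problem}
 P_r(n,i,p):=\max\big\{\Phi(G)\colon G\text{ has $n$ vertices and $t_r(n)+i$ edges}\big\}.
\end{equation}
Letting $p\to0$ with $n$ fixed, one recovers the Erd\H os--Rademacher problem. For $p=1/2$, one is maximising the number of $K_{r+1}$-free spanning subgraphs. Thus the case of largest $i$ is the enumeration problem solved by Erd\H os, Kleitman and Rothschild~\cite{EKR} and by Kolaitis, Pr\"omel and Rothschild~\cite{KPR}.

Bai, Katona and Yang proved that $P_2(n,1,p)=q+p(1-p^2)^{\lfloor n/2\rfloor}$. They posed the cases $i>1$ and $r>2$ as open problems~\cite[Problems~1 and~2]{BKY}, and we are not aware of later progress. They also showed that the extremal graph depends on $p$ when $(r,n,i)=(2,6,2)$, and expected such dependence in general for $i>1$.

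For $1\le i<n/r$, let $S_r(n,i)$ be obtained from $T_r(n)$ by adding a star with $i$ edges inside a largest part. Our first result holds for every $p$, and shows that no dependence on $p$ occurs in a linear range of $i$.

\begin{theorem}\label{thm:allp}
Suppose that $p\in(0,1)$ and $2\le i\le n/36$. Then
\begin{equation}\label{eq:formula}
 P_2(n,i,p)=\sum_{j=0}^{i}\binom ij p^jq^{i-j}\big(q+pq^j\big)^{\lfloor n/2\rfloor}.
\end{equation}
Moreover, $S_2(n,i)$ is the only extremal graph.
\end{theorem}

When $p$ is fixed, we can treat all cliques and every $i$ for which the star fits.

\begin{theorem}\label{thm:exact}
Let $r\ge2$ and $p\in(0,1)$ be fixed, and let $n$ be sufficiently large. Then, for every $1\le i<n/r$, the maximum in~\eqref{eq:problem} is attained by $S_r(n,i)$ and by no other graph. In particular, \eqref{eq:formula} holds for all $1\le i<n/2$.
\end{theorem}

For larger $i$ we use the following construction. For each $k\in[r]:=\{1,\dots,r\}$, choose $u_k$ vertices in the $k$-th part of $T_r(n)$ and join them to all other vertices. Call $(u_1,\dots,u_r)$ \emph{feasible} if this adds at most $i$ edges, that is,
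\begin{equation}\label{eq:feasible}
 0\le u_k\le n_k\ \text{ for all }k\qquad\text{and}\qquad \sum_{k=1}^r\binom{n_k-u_k}2\ge\binom n2-t_r(n)-i.
\end{equation}
Let
\[
 M_r(n,i):=\max\left\{\frac{(u_1+\dots+u_r)!}{u_1!\cdots u_r!}\colon (u_1,\dots,u_r)\text{ is feasible}\right\}.
\]

\begin{theorem}\label{thm:all}
For every $r\ge2$ and $p\in(0,1)$ there is $C$ such that, for all sufficiently large $n$ and all $0\le i\le\binom n2-t_r(n)$,
\[
 \frac1{2\,r!}\le\frac{P_r(n,i,p)}{q^{i}\,M_r(n,i)}\le
 \begin{cases}C,&\text{if }r=2,\\ \exp(Cn^{3/4}\log n),&\text{if }r\ge3.\end{cases}
\]
\end{theorem}

Note that $M_r(n,i)$ does not depend on $p$. Since the vector with all entries $\lfloor i/n\rfloor$ is feasible, we have
\begin{equation}\label{eq:Mlower}
 M_r(n,i)\ge2^{\lfloor i/n\rfloor}.
\end{equation}
So this factor is exponential in $n$ at every edge density above $1-1/r$.

We do not determine the exact value of $P_r(n,i,p)$ for $i\ge n/r$, and only Theorem~\ref{thm:allp} is uniform in $p$. We believe that the second restriction can be removed in the range $i<n/r$.

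\begin{conjecture}
In Theorem~\ref{thm:exact}, the lower bound on $n$ can be chosen independently of $p$.
\end{conjecture}

Section~\ref{se:prelim} contains the notation and auxiliary results, including the inequality for linear hypergraphs on which Theorem~\ref{thm:allp} rests. That theorem is proved in Section~\ref{se:allp}. In Section~\ref{se:reduction} we bound $\Phi(G)$, for fixed $p$, by a weighted count of vertex colourings. Theorems~\ref{thm:exact} and~\ref{thm:all} are derived in Sections~\ref{se:exact} and~\ref{se:all}.

\section{Preliminaries}\label{se:prelim}
We identify a graph $G$ with its edge set, so $|G|$ is its number of edges. A graph is a \emph{star} if some vertex lies in all its edges. For a graph or hypergraph $\mathcal H$, let $\ind(\mathcal H)$ be the probability that a random set of vertices, containing each vertex independently with probability $p$, spans no edge. We use Harris' inequality~\cite{Har}, which says that decreasing events in a product space are non-negatively correlated.

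For integers $\ell\ge2$ and $j\ge0$, put
\[
 s_\ell(j):=q+p(1-p^{\ell-1})^j\qquad\text{and}\qquad g_j:=s_2(j)=q+pq^j.
\]
The sequence $s_\ell$ is decreasing and strictly log-convex, with $s_\ell(0)=1$. Hence $s_\ell(j+1)/s_\ell(j)$ and $s_\ell(j)^{1/j}$ increase strictly with $j$, and $s_\ell(j)s_\ell(j')\le s_\ell(j+j')$.

For independent $X\sim\Bin(h,p)$ and $Y\sim\Bin(b,p)$, let
\[
 f(h,b):=\EE\, q^{XY}=\EE\, g_X^{\,b}=\EE\, g_Y^{\,h}.
\]
By exposing the edges at the centre of the star, we see that $\Phi(S_2(n,i))=f(i,\lfloor n/2\rfloor)$, which is the right-hand side of~\eqref{eq:formula}.

\begin{fact}\label{fact:f}
We have $f(h,b)\ge s_3(b)^h$. Also, if $h+b$ is fixed, then $f(h,b)$ is a strictly decreasing function of $\min\{h,b\}$.
\end{fact}
\begin{proof}
The first statement is Jensen's inequality, as $\EE\,g_Y=s_3(b)$. Since $f$ is symmetric, for the second it suffices to show that, when $h<b$,
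\[
 f(h,b+1)-f(h+1,b)=p\,\EE\big[q^{XY}(q^X-q^Y)\big]
\]
is positive. Pair the outcomes $(x,y)$ and $(y,x)$ with $x<y$. Their total contribution has the sign of $\binom hx\binom by-\binom hy\binom bx$. This is non-negative, and it is positive for $(x,y)=(0,1)$.
\end{proof}

A hypergraph is \emph{linear} if any two edges share at most one vertex. It is shown in~\cite[Lemma~1]{BKY} that $\ind(\mathcal H)\le s_3(|\mathcal H|)$ for every linear $3$-uniform $\mathcal H$. We need a local strengthening of this bound. Its proof adds the edges one at a time, as in the Boppana--Spencer proof~\cite{BS} of Janson's inequality.

\begin{lemma}\label{lem:local}
Let $\mathcal H$ be a linear $\ell$-uniform hypergraph. Order its edges arbitrarily, and let $b_e$ be the number of edges that precede $e$ and meet it. Let $D_e$ be the number of all edges that meet $e$, including $e$ itself. Then
\[
 \ind(\mathcal H)\le\prod_{e\in\mathcal H}\frac{s_\ell(b_e+1)}{s_\ell(b_e)}
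 \qquad\text{and}\qquad
 \ind(\mathcal H)\le\prod_{e\in\mathcal H}s_\ell(D_e)^{1/D_e}.
\]
\end{lemma}
\begin{proof}
Let $R$ be the random set and let $\rho:=1-p^{\ell-1}$. Fix an edge $e$, and let $A$ be the event that $R$ contains no earlier edge. For $x\in e$, let $b_x$ count the earlier edges $e'$ containing $x$, and let $A_x$ be the event that $R$ contains none of the corresponding sets $e'\setminus\{x\}$. Let $B$ be the event that $R$ contains no earlier edge disjoint from $e$.

By linearity, $\sum_{x\in e}b_x=b_e$ and the decreasing events $B$ and $A_x$ depend only on $R\setminus e$. Put $\pi:=\PP(B\cap\bigcap_{x\in e}A_x)$, so that $\PP(A\cap\{e\subseteq R\})=p^\ell\pi$. Harris' inequality gives $\PP(A_x)\ge\rho^{b_x}$ and then, for every $S\subseteq e$,
\[
 \PP\Big(B\cap\bigcap_{x\in S}A_x\Big)\le\pi\prod_{x\in e\setminus S}\rho^{-b_x}.
\]
Conditioning on $S=R\cap e$, we obtain
\[
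 \PP(A)\le\pi\prod_{x\in e}\big(p+q\rho^{-b_x}\big)=\pi\rho^{-b_e}\prod_{x\in e}s_\ell(b_x)\le\pi\rho^{-b_e}s_\ell(b_e).
\]
Thus $\PP(e\not\subseteq R\mid A)\le1-p^\ell\rho^{b_e}/s_\ell(b_e)=s_\ell(b_e+1)/s_\ell(b_e)$, and the first inequality follows. For the second, take logarithms and average over all orderings. Each $b_e$ is then uniform on $\{0,\dots,D_e-1\}$, and the resulting sum telescopes.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $m,j\ge1$ be integers. If a graph $\Gamma$ has $m$ edges and at most $m(j-1)/2$ pairs of intersecting edges, then $\ind(\Gamma)\le g_j^{m/j}$. The inequality is strict if there are fewer such pairs.
\end{lemma}
\begin{proof}
Put $\delta_b:=\log(g_b/g_{b+1})=-\log(1-pz_b)$, where $z_b:=pq^b/g_b$. With $y:=pq^{b-1}$ we have $z_b=y/(1+y)$, and so
\[
 z_b-2z_{b+1}+z_{b+2}=\frac{p^2y(1-qy)}{(1+y)(1+qy)(1+q^2y)}\ge0 .
\]
Hence $(\delta_b)_{b\ge0}$ is convex. The strictly decreasing sequence
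\[
 w(D):=-\frac{\log g_D}{D}=\frac1D\sum_{b=0}^{D-1}\delta_b=\int_0^1\EE\,\delta_{\Bin(D-1,t)}\,\mathrm dt
\]
is also convex, because the second difference of the integrand in $D$ is $t^2$ times an average of second differences of $(\delta_b)$. Extend $w$ piecewise linearly. The average $\overline D$ of the numbers $D_e$ is at most $j$ by assumption. By Lemma~\ref{lem:local} and Jensen's inequality,
\[
 -\log\ind(\Gamma)\ge\sum_{e\in\Gamma}w(D_e)\ge m\,w(\overline D)\ge m\,w(j),
\]
and the last step is strict if $\overline D<j$.
\end{proof}

\begin{lemma}\label{lem:nonstar}
There is $\kappa=\kappa(p)>0$ such that $\ind(\Gamma)\le(1-\kappa)g_{|\Gamma|}$ for every non-empty graph $\Gamma$ that is not a star.
\end{lemma}
\begin{proof}
If $\Gamma$ has two disjoint edges, put them first in Lemma~\ref{lem:local}. The second edge has $b_e=0$ and the $j$-th has $b_e\le j-1$, so $\ind(\Gamma)\le(g_1^2/g_2)\,g_{|\Gamma|}$, where $g_1^2<g_2$. Otherwise $\Gamma$ is a triangle and $\ind(\Gamma)=g_3-p^3q$.
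\end{proof}

From now on, $G$ is a graph on $[n]$ with $t_r(n)+i$ edges. A \emph{colouring} is any map $\sigma\colon[n]\to[r]$. Its classes are denoted by $V_1,\dots,V_r$, and $K_\sigma$ is the complete multipartite graph with these parts. An edge is \emph{inner} if it lies inside a class and \emph{crossing} otherwise. A pair is \emph{missing} if it belongs to $K_\sigma\setminus G$. The \emph{deficiency} of $\sigma$ is
\[
 d(\sigma):=t_r(n)-|G\cap K_\sigma|=\big(t_r(n)-|K_\sigma|\big)+|K_\sigma\setminus G|.
\]
Thus $G$ has exactly $i+d(\sigma)$ inner edges and at most $d(\sigma)$ missing pairs. A simple calculation gives
\begin{equation}\label{eq:sizes}
 \sum_{k=1}^r\big(|V_k|-n/r\big)^2\le2d(\sigma)+r/4.
\end{equation}

Given $\sigma$, call a graph on $[n]$ \emph{$\varepsilon$-rich} if, for all $X_k\subseteq V_k$ with $|X_k|\ge\varepsilon n$, it has an $r$-clique with one vertex in each $X_k$. This property depends only on the crossing edges. The next fact is immediate.

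\begin{fact}\label{fact:rich}
Suppose that all classes have size at least $\varepsilon n$. In an $\varepsilon$-rich $K_{r+1}$-free graph, every vertex has fewer than $\varepsilon n$ neighbours in some class, and the ends of every inner edge have fewer than $\varepsilon n$ common neighbours in some other class.
\end{fact}

\begin{lemma}\label{lem:rich}
For all $r$, $p$ and $\varepsilon\in(0,1/(2r))$ there is $\eta>0$ such that the following holds for large $n$. If $d(\sigma)\le\eta n^2$, then all classes have size at least $n/(2r)$, and $G_p$ is $\varepsilon$-rich with probability at least $1-e^{-\eta n^2}$.
\end{lemma}
\begin{proof}
The first statement follows from~\eqref{eq:sizes}. Given sets $X_k$ of size $\lceil\varepsilon n\rceil$, we can greedily find $\varepsilon^2n^2/r^2$ edge-disjoint $r$-cliques in the complete $r$-partite graph on them. If $\eta$ is small, at least half of these lie in $G$. There are at most $2^n$ choices of the sets, so the probability of failure is at most $2^n\big(1-p^{\binom r2}\big)^{\varepsilon^2n^2/(2r^2)}$.
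\end{proof}

Our last lemma uses the random-cluster representation of Fortuin and Kasteleyn~\cite{FK}.

\begin{lemma}\label{lem:core}
Let $\rho\in(0,1)$, and let $J$ be a graph on a set $K$ with all degrees at least $D>0$. For $\tau\colon K\to[r]$, let $\partial(\tau)$ count the edges of $J$ whose ends get different colours. Then
\[
 \sum_\tau\rho^{\partial(\tau)}\le r^{2|K|/D}\exp\big(r\exp(|K|\rho^{D/4})\big).
\]
\end{lemma}
\begin{proof}
The term $\rho^{\partial(\tau)}$ is the probability that $\tau$ is constant on each component of $J_{1-\rho}$. So the sum equals $\EE\,r^{Z+Z'}$, where $Z$ counts the components with at most $D/2$ vertices and $Z'\le2|K|/D$ counts the others. If $S_1,\dots,S_j$ are disjoint sets of size at most $D/2$, then at least $\sum_l|S_l|D/4$ edges of $J$ leave one of them. Hence they are all components with probability at most $\prod_l\rho^{|S_l|D/4}$. Expanding $r^Z=(1+(r-1))^Z$ over sets of components, we get
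\[
 \EE\,r^Z\le\prod_{\emptyset\ne S\subseteq K}\big(1+(r-1)\rho^{|S|D/4}\big)\le\exp\big(r(1+\rho^{D/4})^{|K|}\big),
\]
which implies the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:allp}}\label{se:allp}
\begin{proof}[Proof of Theorem~\ref{thm:allp}]
Let $r=2$ and $a:=\lfloor n/2\rfloor$. We have to show that $\Phi(G)\le f(i,a)$, with equality only if $G\cong S_2(n,i)$. Fix a colouring of minimum deficiency $d$, and put $b:=a-d$.

\begin{claim}
If $b\le\max\{i,4\}$, then $\Phi(G)<f(i,a)$.
\end{claim}
\begin{proof}
Let $T$ be the number of triangles in $G$. We bound $T$ from below by a known averaging argument (cf.~\cite{Fur,BBC}). For a vertex $v$, the number of edges inside the two sets $N(v)$ and $[n]\setminus N(v)$ equals
\[
 2\,|G[N(v)]|+\sum_{u\notin N(v)}\deg(u)-|G|,
\]
and it is at least $i+d$. Summing over $v$ and using $\deg(u)(n-\deg(u))\le t_2(n)$, we obtain $n(i+d)\le6T-ni$. Since $i\ge2$, our assumption gives $2i+d\ge a$. Therefore
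\[
 T\ge\frac{na}6\ge\frac{n(n-1)}{12}>\frac{(3n-8)n}{36}\ge(3n-8)\,i.
\]
The triangles form a linear $3$-uniform hypergraph on the edge set of $G$, with $D_e\le3n-8$ for every hyperedge. By Lemma~\ref{lem:local} and Fact~\ref{fact:f},
\[
 \Phi(G)\le s_3(3n-8)^{T/(3n-8)}<s_3(a)^i\le f(i,a).\qedhere
\]
\end{proof}

So assume that $b>\max\{i,4\}$. Let $H$ consist of the $i+d$ inner edges of $G$.

\begin{claim}\label{cl:near}
We have $\Phi(G)\le f(i+d,b)$, with strict inequality if $H$ is not a star.
\end{claim}
\begin{proof}
If the smaller class has size $a-k$, then $t_2(n)-|V_1||V_2|\ge k$, so at most $d-k$ pairs are missing. Hence each class $V_l$ contains a set $B_l$ of exactly $b$ vertices that are adjacent to the whole opposite class.

Condition on $G_p\cap H=F$ and let $j:=|F|$. Define a graph $\Gamma$ whose vertices are the crossing edges of $G$. For each $xy\in F$ inside $V_l$ and each $z\in B_{3-l}$, join $xz$ to $yz$ in $\Gamma$. Then $|\Gamma|=jb$, and the conditional probability that $G_p$ is triangle-free is at most $\ind(\Gamma)$.

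Let us count the intersecting pairs in $\Gamma$. The $b$ edges that come from one edge of $F$ are pairwise disjoint. Two edges of $F$ in the same class produce $b$ intersecting pairs if they meet, and none otherwise. Two edges of $F$ in different classes produce at most $4<b$ pairs, since the vertex $z$ used for either edge must be an end of the other. So there are at most $b\binom j2$ pairs, and Lemma~\ref{lem:pairs} gives $\ind(\Gamma)\le g_j^{\,b}$ (which is trivial if $j=0$). Averaging over $F$, we get $\Phi(G)\le f(i+d,b)$.

If $H$ has two disjoint edges, then Lemma~\ref{lem:pairs} gives strict inequality for $F=H$. If $H$ is a triangle, then the conditional probability for $F=H$ is zero.
\end{proof}

If $d\ge1$, then $\min\{i+d,b\}>i$ and Fact~\ref{fact:f} gives $f(i+d,b)<f(i,a)$. If $d=0$, then $G$ is the union of $T_2(n)$ and $H$. By Claim~\ref{cl:near}, $\Phi(G)\le f(i,a)$, and equality forces $H$ to be a star. Finally, if $n$ is odd and this star lies in the smaller part, then $\Phi(G)=f(i,a+1)<f(i,a)$.
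\end{proof}

\section{Reduction to colourings}\label{se:reduction}
In the remainder of this note, $r$ and $p$ are fixed and $n$ is large. Implicit constants may depend on $r$ and $p$, but not on $i$ or $G$. For $\alpha>0$, let
\[
 Y_\alpha:=\sum_{\sigma\colon[n]\to[r]}q^{\alpha d(\sigma)}.
\]
The proof of the following result adapts the usual scheme for showing that almost all $K_{r+1}$-free graphs are $r$-partite~\cite{KPR,BBS,BBC}. The extra point is that missing pairs make it easier to avoid cliques. We pay for this with half of the deficiency.

\begin{proposition}\label{prop:reduction}
There is $c=c(r,p)>0$ such that
\[
 q^{-i}\,\Phi(G)\le\frac{Y_1}{r!}+e^{-cn}\big(Y_{1/2}+1\big).
\]
\end{proposition}
\begin{proof}
Choose a small $\varepsilon=\varepsilon(r,p)>0$, take $\eta$ from Lemma~\ref{lem:rich}, and then choose $\delta,\xi,\beta>0$ sufficiently small, in this order.

By the container theorem~\cite{BMS,ST}, there is a family $\mathcal C$ of at most $e^{\beta n^2}$ graphs on $[n]$, each with at most $\beta n^{r+1}$ copies of $K_{r+1}$, such that every $K_{r+1}$-free graph on $[n]$ is contained in a member of $\mathcal C$. By the removal lemma~\cite{EFR} and the Erd\H os--Simonovits stability theorem~\cite{Sim}, each $J\in\mathcal C$ either has at most $t_r(n)-\xi n^2$ edges or can be made $r$-partite by deleting at most $\delta n^2$ edges. In the first case, $\PP(G_p\subseteq J)\le q^{i+\xi n^2}$. Therefore
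\[
 \Phi(G)\le q^ie^{-n}+\PP\Big(\bigcup_\sigma E_\sigma\Big),
\]
where $E_\sigma$ is the event that $G_p$ is $K_{r+1}$-free, $\sigma$ minimises the number of inner edges of $G_p$, and this number is at most $\delta n^2$.

Fix $\sigma$, and put $d:=d(\sigma)$ and $\theta:=p/q$. A given set $F$ of inner edges of $G$ is the set of inner edges of $G_p$ with probability $q^{i+d}\theta^{|F|}$. Also,
\[
 \sum_{|F|\le\delta n^2}\theta^{|F|}\le e^{\gamma n^2},\qquad\text{where $\gamma\to0$ as $\delta\to0$.}
\]
If $d>\eta n^2$, this gives $\PP(E_\sigma)\le q^{i+d/2}e^{-n}$. So suppose that $d\le\eta n^2$. We split $E_\sigma$ into three cases.

First, the event $F=\emptyset$ has probability $q^{i+d}$. It is the same event for the $r!$ distinct colourings obtained from $\sigma$ by permuting the colours. So the union of these events has probability at most $q^iY_1/r!$.

Second, by Lemma~\ref{lem:rich}, the probability that $E_\sigma$ holds and $G_p$ is not $\varepsilon$-rich is at most $q^{i+d}e^{(\gamma-\eta)n^2}\le q^{i+d}e^{-n}$.

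Third, suppose that $E_\sigma$ holds, $G_p$ is $\varepsilon$-rich, and $F$ has matching number $\nu\ge1$. By Fact~\ref{fact:rich} and the minimality of $\sigma$, all degrees in $F$ are less than $\varepsilon n$. Such an $F$ is determined by a maximum matching and the neighbourhoods of its $2\nu$ vertices. Hence the sum of $\theta^{|F|}$ over all such $F$ is at most
\[
 \Big(n\sum_{j\le\varepsilon n}\binom nj\max\{1,\theta\}^j\Big)^{2\nu}\le e^{\gamma'\nu n},\qquad\text{where $\gamma'\to0$ as $\varepsilon\to0$.}
\]
Fix $F$ and a maximum matching in it, and put $\nu':=\lceil\nu/r^2\rceil$. By Fact~\ref{fact:rich}, there are $k\ne l$ and $\nu'$ edges of the matching inside $V_k$, each having fewer than $\varepsilon n$ common neighbours in $V_l$. There are at most $r^22^\nu$ ways to choose $k$, $l$ and these edges.

For one such choice, let $X$ count the pairs $(xy,z)$ such that $xy$ is a chosen edge, $z\in V_l$ and $xz,yz\in G_p$. Each missing pair excludes at most one $(xy,z)$, so $X\sim\Bin(N,p^2)$ with $N\ge\nu'n/(2r)-d$. Using $1-p^2/2\ge\sqrt q$, we get for small $\varepsilon$ that
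\[
 \PP(X\le\varepsilon n\nu')\le2^{\varepsilon n\nu'}\,\EE\,2^{-X}=2^{\varepsilon n\nu'}(1-p^2/2)^N\le q^{-d/2}e^{-p^2\nu n/(8r^3)}.
\]
So the third case has probability at most
\[
 q^{i+d/2}\sum_{\nu\ge1}r^22^\nu e^{\gamma'\nu n-p^2\nu n/(8r^3)}=q^{i+d/2}e^{-\Omega(n)}.
\]
Summing over $\sigma$ finishes the proof.
\end{proof}

Fix $C_0$ such that $rq^{C_0/2}\le1/2$, and call $\sigma$ \emph{relevant} if $d(\sigma)\le C_0n$. The other colourings contribute at most $2^{-n}$ to each of $Y_1$ and $Y_{1/2}$. By~\eqref{eq:sizes}, every class of a relevant colouring has size $n/r+O(\sqrt n)$.

\section{Proof of Theorem~\ref{thm:exact}}\label{se:exact}
Let $1\le i<n/r$ and $S:=S_r(n,i)$. We first find the extremal graphs among those that contain the Tur\'an graph.

\begin{proposition}\label{prop:turan}
If $G$ contains $T_r(n)$, then $\Phi(G)\le\Phi(S)$, with equality only if $G\cong S$.
\end{proposition}
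\begin{proof}
Write $G=T\cup H$, where $T=T_r(n)$ has parts $V_1,\dots,V_r$ of sizes $n_1\ge\dots\ge n_r$ and $|H|=i$. For a set $F$ of inner pairs, let $Q(F)$ be the probability that $T_p\cup F$ is $K_{r+1}$-free. Let $Q_j$ be its value when $F$ is a star with $j$ edges in $V_1$. Then
\[
 \Phi(G)=\sum_{F\subseteq H}p^{|F|}q^{i-|F|}Q(F)\qquad\text{and}\qquad\Phi(S)=\sum_{F\subseteq H}p^{|F|}q^{i-|F|}Q_{|F|}.
\]
So it suffices to show, for non-empty $F\subseteq H$ and $j:=|F|$, that $Q(F)\le Q_j$, with equality only if $F$ is a star in a largest part.

Suppose that $F$ is a star in $V_k$. Every $K_{r+1}$ in $T\cup F$ consists of an edge of $F$ and one vertex from each other part. Thus $Q(F)$ depends only on $j$ and the sizes of the other parts, and it is strictly decreasing in each of these sizes. This settles the case of stars. By considering the event that no edge of the star has a common neighbour in $V_r$, we also see that
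\begin{equation}\label{eq:Qj}
 Q_j\ge g_j^{\,n_r}\ge g_j^{\,n/r}\ge q^{n/r}.
\end{equation}

Now suppose that $F$ is not a star. Take $\kappa$ from Lemma~\ref{lem:nonstar} and a constant $L\ge3$ with $g_L\le(1+\kappa)q$. Choose $F'\subseteq F$ that has $\min\{j,L\}$ edges and is not a star. Note that $g_{|F'|}\le(1+\kappa)g_j$. Let $\varepsilon>0$ be sufficiently small.

If $T_p$ is $\varepsilon$-rich and $T_p\cup F'$ is $K_{r+1}$-free, then Fact~\ref{fact:rich} gives a partition $F'=F_1\cup\dots\cup F_r$ such that each edge of $F_l$ lies outside $V_l$ and has fewer than $\varepsilon n$ common neighbours in $V_l$. Fix one of the at most $r^L$ possible partitions. Call $z\in V_l\setminus V(F')$ \emph{spoiled} if its neighbourhood in $T_p$ contains an edge of $F_l$. These vertices are spoiled independently, and $z$ is unspoiled with probability $\ind(F_l)$.

Let $\Gamma$ be the vertex-disjoint union of $F_1,\dots,F_r$, so that $\prod_l\ind(F_l)=\ind(\Gamma)\ge q^L$. The probability that at most $L\varepsilon n$ vertices are spoiled is at most
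\[
 \sum_{s\le L\varepsilon n}\binom ns\cdot\ind(\Gamma)^{n/r-1-2L-L\varepsilon n}\le e^{\gamma n}\ind(\Gamma)^{n/r},
\]
where $\gamma\to0$ as $\varepsilon\to0$. Since $\Gamma$ is not a star, Lemma~\ref{lem:nonstar} gives $\ind(\Gamma)\le(1-\kappa^2)g_j$. By Lemma~\ref{lem:rich} and~\eqref{eq:Qj},
\[
 Q(F)\le Q(F')\le e^{-\Omega(n^2)}+r^Le^{\gamma n}(1-\kappa^2)^{n/r}g_j^{\,n/r}<Q_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $\Phi(G)\ge\Phi(S)$; in particular, $\Phi(G)\ge q^i$. Let $\sigma_0$ be a colouring of minimum deficiency $d_0$, with classes $V_1,\dots,V_r$. By Proposition~\ref{prop:turan}, it suffices to show that $d_0=0$.

\begin{claim}\label{cl:onevertex}
There is a vertex $v$ such that $q^{-i}\Phi(G)\le\sum_{k=1}^rq^{d_k}+o(1)$, where $d_k$ is the deficiency of the colouring obtained from $\sigma_0$ by giving $v$ the colour $k$.
\end{claim}
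\begin{proof}
By Proposition~\ref{prop:reduction}, $\sigma_0$ is relevant. Let $\sigma$ be any relevant colouring. A pair that is monochromatic under exactly one of $\sigma$ and $\sigma_0$ is an inner edge for one of them or a missing pair for the other. So there are $O(n)$ such pairs. As all classes have size $n/r+O(\sqrt n)$, we can permute the colours of $\sigma$ so that it differs from $\sigma_0$ on a set $X$ of size $O(1)$.

Let $c(x,k):=|N(x)\cap V_k|-|N(x)\cap V_{\sigma_0(x)}|$, which is non-negative by the choice of $\sigma_0$. Then
\[
 d(\sigma)=d_0+\sum_{x\in X}c(x,\sigma(x))+O(1).
\]
Call $x$ \emph{mobile} if $c(x,k)\le n/(3r)$ for some $k\ne\sigma_0(x)$. The relevant colourings for which $X$ contains a vertex that is not mobile contribute at most $n^{O(1)}q^{n/(6r)}=o(1)$ to $Y_1$ and $Y_{1/2}$.

With respect to $\sigma_0$, there are at most $i+2d_0=O(n)$ pairs that are inner edges or missing, and each mobile vertex lies in at least $0.6\,n/r$ of them. Hence there are $O(1)$ mobile vertices. It follows that $Y_{1/2}=O(1)$ and $Y_1\le O(q^{d_0})+o(1)$. Proposition~\ref{prop:reduction} now gives
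\[
 1\le q^{-i}\Phi(G)\le Y_1/r!+o(1),
\]
and so $d_0=O(1)$. But then $i+2d_0<1.2\,n/r-1$, and at most one vertex is mobile. Take it as $v$, or take any $v$ if there is none.
\end{proof}

Let $n_1'\ge\dots\ge n_r'$ be the part sizes of $T_r(n-1)$. The graph $S$ consists of $T_r(n-1)$ and a vertex with $x_k^*$ neighbours in the $k$-th part, where $x_k^*:=n_k'$ for $k<r$ and $x_r^*:=i\le n_r'$. Put $d_k^*:=x_k^*-i$, so that $d_1^*\ge\dots\ge d_r^*=0$. If this vertex loses all its edges to some part, then $S_p$ is $r$-partite. Hence
\begin{equation}\label{eq:Slower}
 q^{-i}\Phi(S)\ge q^{-i}\Big(1-\prod_{k=1}^r\big(1-q^{x_k^*}\big)\Big)\ge\sum_{k=1}^rq^{d_k^*}-o(1).
\end{equation}

\begin{claim}\label{cl:major}
For each $j\in[r]$, the sum of any $j$ of the numbers $d_1,\dots,d_r$ is at least $d_{r-j+1}^*+\dots+d_r^*$.
\end{claim}
\begin{proof}
Let $m_k:=|V_k\setminus\{v\}|$ and $x_k:=|N(v)\cap V_k|\le m_k$. Let $y$ be the number of crossing edges of $G-v$. Then $t_r(n)-d_k=y+\sum_{l\ne k}x_l$ and $y+\sum_lx_l\le|G|$. So, for $J\subseteq[r]$ of size $j$,
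\[
 \sum_{k\in J}\big(t_r(n)-d_k\big)\le(j-1)|G|+\sum_{k<l}m_km_l+\sum_{k\notin J}m_k.
\]
Bound the last sum by the sum of the $r-j$ largest $m_k$. If two of the $m_k$ differ by at least $2$, move one unit from the larger to the smaller. This increases $\sum_{k<l}m_km_l$ by at least $1$ and decreases the sum of the $r-j$ largest terms by at most $1$. Repeating, we see that the right-hand side is at most
\[
 (j-1)|G|+t_r(n-1)+n_1'+\dots+n_{r-j}'=\sum_{k>r-j}\big(t_r(n)-d_k^*\big),
\]
where we used $|G|=t_r(n-1)+\sum_kx_k^*$.
\end{proof}

Let $\psi$ be the piecewise linear function with $\psi(0)=1-p^2$ and $\psi(j)=q^j$ for integers $j\ge1$. It is decreasing, and it is convex because $\psi(0)-\psi(1)=pq=\psi(1)-\psi(2)$. By Claim~\ref{cl:major} and the Tomi\'c--Weyl inequality for weak majorisation (see~\cite{MOA}), we have $\sum_k\psi(d_k)\le\sum_k\psi(d_k^*)$.

Suppose that $d_0\ge1$. Then every $d_k$ is at least $1$, while $d_r^*=0$. Therefore
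\[
 \sum_{k=1}^rq^{d_k}=\sum_{k=1}^r\psi(d_k)\le\sum_{k=1}^rq^{d_k^*}-p^2.
\]
Together with Claim~\ref{cl:onevertex} and~\eqref{eq:Slower}, this gives $\Phi(G)<\Phi(S)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{se:all}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Write $M:=M_r(n,i)$. First, we prove the lower bound. Take a feasible vector attaining $M$ and the corresponding graph from the introduction, and add arbitrary edges to get a graph $G$ with $t_r(n)+i$ edges. Redistributing the chosen vertices, with $u_k$ of them in the $k$-th part, gives $M$ colourings of deficiency $0$. They define at least $M/r!$ different partitions. For each such $\sigma$ we have $\PP(G_p\subseteq K_\sigma)=q^i$, and conditionally on this event $G_p$ is distributed as $T_r(n)_p$.

It thus suffices to recall why, with probability $1-o(1)$, the graph $T_r(n)_p$ has only one partition into $r$ independent sets. With this probability it is $\varepsilon$-rich for $\varepsilon:=p/(4r^2)$, and each vertex has more than $r\varepsilon n$ neighbours in each other part. In a proper $r$-colouring, every part has a colour that is used on it at least $\varepsilon n$ times. By richness, no colour has this property for two parts, so every part has exactly one such colour. Each vertex is then adjacent to vertices of the colours of all the other parts, which determines its colour.

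We turn to the upper bounds. By Proposition~\ref{prop:reduction}, $q^{-i}\Phi(G)\le2Y_{1/2}+1$, so it is enough to bound $Y_{1/2}$. Let $\rho:=\sqrt q$, let $U$ be the complement of $G$, and let $m:=|U|=\binom n2-t_r(n)-i$.

Given $D>0$, repeatedly delete from $U$ a vertex of current degree less than $D$. Let $K$ be the (possibly empty) set that remains, and let $L$ consist of the deleted vertices that are not isolated in $U$. For $\tau\colon K\to[r]$, define $\partial(\tau)$ with respect to $U[K]$ as in Lemma~\ref{lem:core}, and put $x_k:=|\tau^{-1}(k)|$. Then
\begin{equation}\label{eq:core}
 \sum_{k=1}^r\binom{x_k}2\ge m-\Delta,\qquad\text{where }\Delta:=D|L|+\partial(\tau).
\end{equation}
For a colouring $\sigma$ that extends $\tau$, put $u_k:=|V_k\setminus K|$. Note that $d(\sigma)\ge\partial(\tau)$.

\medskip\noindent\textbf{General $r$.}
Take $D:=\sqrt n$. If $\sigma$ is relevant, then $\Delta=O(n^{3/2})$ and $x_k+u_k=n_k+O(\sqrt n)$. Let $t:=\lceil C_1n^{3/4}\rceil$ for a large constant $C_1$, and let $u_k':=\max\{0,u_k-t\}\le n_k$. We claim that $(u_1',\dots,u_r')$ is feasible. This is clear if it is zero. Otherwise $n_k-u_k'\ge x_k+t/2$ for some $k$, while $n_l-u_l'\ge x_l-O(\sqrt n)$ for all $l$. So~\eqref{eq:core} gives
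\[
 \sum_{l=1}^r\binom{n_l-u_l'}2\ge m-O(n^{3/2})+t^2/9\ge m,
\]
as claimed. Hence at most $n^{rt}M$ colourings extend $\tau$ with these values of $u_1,\dots,u_r$. By Lemma~\ref{lem:core},
\[
 Y_{1/2}\le1+(n+1)^rn^{rt}M\sum_\tau\rho^{\partial(\tau)}\le M\exp\big(O(n^{3/4}\log n)\big).
\]

\medskip\noindent\textbf{The case $r=2$.}
Put $\lambda:=\sqrt{m+1}\le n$ and take $D:=\varepsilon\lambda$, with $\varepsilon=\varepsilon(p)>0$ to be chosen. Fix $\tau$ and an integer $z$, and consider the colourings that extend $\tau$ and have class sizes $n_1+z$ and $n_2-z$. They all have the same $u_1$ and $u_2$. Let $W(\tau,z)$ be the sum of $\rho^{\mu(\sigma)}$ over them, where $\mu(\sigma)$ counts the missing pairs not contained in $K$. Since $t_2(n)-|K_\sigma|\ge z^2-|z|$, we have
\begin{equation}\label{eq:Ysum}
 Y_{1/2}\le\sum_{\tau,z}\rho^{\partial(\tau)+z^2-|z|}\,W(\tau,z).
\end{equation}

\begin{claim}\label{cl:W}
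Let $t:=|z|+2+\lceil4\Delta/\lambda\rceil$. There are $C_2>1$ and $c_2>0$, depending on $p$ but not on $\varepsilon$, such that $W(\tau,z)\le C_2^{\,t}e^{-c_2|L|}M$.
\end{claim}
\begin{proof}
We may assume that the sum defining $W(\tau,z)$ is non-empty. Let $N:=u_1+u_2\ge|L|$.

Suppose first that $\min\{u_1,u_2\}<N/100$. Then $W(\tau,z)\le\binom N{u_1}\le2^{N/8}$. For $k=1,2$ we have
\[
 \binom{n_k}2\ge\binom{|V_k|}2-n|z|\qquad\text{and}\qquad\binom{|V_k|}2-\binom{x_k}2\ge\frac{u_k(n/2-|z|-2)}2.
\]
Together with~\eqref{eq:core}, these give
\[
 i=\binom{n_1}2+\binom{n_2}2-m\ge\frac{N(n/2-|z|-2)}2-2n|z|-\Delta\ge\frac{Nn}4-3tn.
\]
By~\eqref{eq:Mlower}, we get $W(\tau,z)\le2^{3t+1-N/8}M$, which suffices.

Now suppose that $u_1,u_2\ge N/100$. Take a proper $2$-colouring of a spanning forest of $U$ that has a spanning tree in each component. One of its two classes contains at least half of $L$. So we can choose $L'\subseteq L$ of size $j:=\lfloor|L|/400\rfloor$ and, for each $x\in L'$, a neighbour $\pi(x)\notin L'$ in $U$.

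Pick one of the $\binom N{u_1}$ colourings uniformly at random. Reveal the colours on $\pi(L')$, and then those on $L'$ one at a time. At most $2j\le N/200$ vertices outside $K$ are revealed. Thus each pair $x\pi(x)$ is missing with conditional probability at least $1/200$, and
\[
 W(\tau,z)\le\binom N{u_1}\Big(1-\frac{1-\rho}{200}\Big)^j.
\]
It remains to show that $\binom N{u_1}\le2^{200t}M$. This is trivial if $t>N/200$. Otherwise
\[
 \binom N{u_1}\le200^{2t}\binom{N-2t}{u_1-t},
\]
and it suffices to check that $(u_1-t,u_2-t)$ is feasible. Clearly $0\le u_k-t\le n_k$. Put $t':=t-|z|\ge2$ and $A:=\binom{x_1}2+\binom{x_2}2$. Then $n_k-(u_k-t)\ge x_k+t'$, and
\[
 \binom{x_1+t'}2+\binom{x_2+t'}2=A+t'(x_1+x_2)+t'(t'-1)\ge\big(\sqrt A+t'/2\big)^2\ge m.
\]
For the last step, note that if $A<m$ then~\eqref{eq:core} gives $\sqrt m-\sqrt A\le\Delta/\sqrt m\le2\Delta/\lambda\le t'/2$.
\end{proof}

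We have $t\le3+|z|+4\varepsilon|L|+4\partial(\tau)/\lambda$. Choose $\varepsilon$ so that $C_2^{4\varepsilon}\le e^{c_2}$. Observe that $C_2^{4\partial(\tau)/\lambda}\rho^{\partial(\tau)/2}=O(1)$. Indeed, this is at most $1$ once $\lambda$ exceeds a suitable constant, and otherwise $\partial(\tau)\le m=O(1)$. So~\eqref{eq:Ysum} and Claim~\ref{cl:W} give
\[
 Y_{1/2}\le O(M)\sum_{z\in\mathbb Z}C_2^{|z|}\rho^{z^2-|z|}\sum_\tau\rho^{\partial(\tau)/2}.
\]
The sum over $z$ converges. Since $|K|\le2m/D\le2\lambda/\varepsilon$, both $|K|/D$ and $|K|\rho^{D/8}$ are bounded in terms of $p$. By Lemma~\ref{lem:core}, applied with $\sqrt\rho$, the sum over $\tau$ is $O(1)$. Hence $Y_{1/2}=O(M)$, which completes the proof.
\end{proof}

\end{document}
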